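# Optimal bias-field orbit for a moving-coil TOP trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best bias-field waveform for a TOP trap built on a single quadrupole coil pair, such as the movable pair of a transporter apparatus. Without gravity, the mean trap frequency $\bar\omega$, the mean gradient $\bar B'$ and the depth $E_d$ set by the field zero obey $m\bar\omega^2E_d\le\frac29(\mu\bar B')^2$ for every waveform. Equality holds only if the bias field covers a sphere uniformly. The usual circular orbit reaches $0.172$ in place of $2/9$. For a cold thermal cloud at equal depth, gradient, atom number and temperature, the spherical orbit therefore raises the peak density and collision rate by 47%. We extend the bound to include gravity. For the parameters of an existing ⁸⁷Rb transporter, the best possible gain lies between 43% and 47%, and an explicit orbit made of three circles gains at least 32%. The trap bottom remains insensitive to the position of the movable coils. All results are analytical.

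## 1. Introduction

Many experiments with optically trapped Bose-Einstein condensates begin by carrying a magnetically trapped cloud into a separate science cell [1, 2]. Pertot *et al* [3] showed that a movable quadrupole pair can also serve as the gradient source of a time-orbiting potential (TOP) trap [4]. Their moving-coil TOP trap (McTOP) yields condensates of up to $10^6$ atoms. It also works as a funnel that loads an optical trap and is then withdrawn.

Two properties of such a trap govern evaporative cooling [5]. Its stiffness sets the collision rate, and the orbit of the field zero, the "circle of death", limits its depth. The two compete, since a larger bias field makes the trap deeper and softer in the same proportion. Once the quadrupole coils run at full current, the product of depth and stiffness depends only on the shape and timing of the orbit.

Other orbits have been used to control the symmetry of the trap. The zTOP trap of Hodby *et al* [6] adds an oscillating axial field. Modified bias fields have produced a nearly isotropic trap [7], and the plane of rotation has been made to precess [8]. To our knowledge, the orbit that maximizes the product of depth and stiffness has not been identified.

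In this paper, we solve this problem for arbitrary waveforms of the three bias components and of the quadrupole current. Without gravity the optimum is unique: the bias field must cover a sphere uniformly. It is strictly better than the orbits of [3, 4, 6]. We also give a simple periodic orbit that comes close to the optimum and needs one more pair of stationary coils.

The field zero can alternatively be dealt with by laser beams [9] or radio-frequency dressing [10]. It can be removed altogether by rotating the gradient tensor, as in the chip trap of Sackett and Stickney [11]. These traps lie outside the class treated here. Our class needs only homogeneous, non-resonant fields in addition to the transport coils, and so remains free of alignment.

Section 2 describes the model, and section 3 states and proves the bound. Section 4 constructs orbits that approach it. Section 5 gives the consequences for condensate production and for the funnel.

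## 2. Overview of the model

We consider the periodic field

$$\mathbf B(\mathbf r,t)=s(t)\,B'_\perp\,(x,y,-2z)+\mathbf B_b(t),\tag{1}$$

where $z$ points upward and $\mathbf B_b$ is homogeneous. The McTOP has $s=1$. We allow any waveform $s(t)$, normalized so that the time average of $|s|$ is one. As usual for TOP traps [4], the magnetic moment $\mu$ follows the field adiabatically, and the atoms move in the time-averaged potential.

We measure positions in field units, $\mathbf u=(B'_\perp x,B'_\perp y,B'_z z)$, with $B'_z=2B'_\perp$. Then $|\mathbf B|=|s|\,|\mathbf u-\mathbf v(t)|$, where $\mathbf v=(-B_{b,x},-B_{b,y},B_{b,z})/s$ is the position of the zero. Let $\nu$ be the probability distribution of $\mathbf v$ over one period, weighted by $|s|$, and let $\langle\cdot\rangle$ denote the average over $\nu$. Intervals with $s=0$ only add a constant to the potential. The potential is $\mu U$, with

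$$U(\mathbf u)=\langle|\mathbf u-\mathbf v|\rangle+\boldsymbol\kappa\cdot\mathbf u,\qquad \boldsymbol\kappa=\kappa\hat{\mathbf z},\qquad \kappa=\frac{mg}{\mu B'_z}<1 .\tag{2}$$

The function $U$ is convex and has a minimum at some point $\mathbf u_0$. From now on $\nu$ may be any probability distribution with a finite mean, and we call its support the orbit.

The depth $E_d=\mu\Delta$ is the energy below which an atom cannot reach the zero. Let $H$ be the Hessian of $U$ at $\mathbf u_0$, let $\bar\omega$ be the geometric mean of the trap frequencies, and let $\bar B'=(B_\perp'^2B'_z)^{1/3}$. We define

$$\Delta=\inf_{\rm orbit}U-U(\mathbf u_0),\qquad \Phi=\frac{m\bar\omega^2E_d}{(\mu\bar B')^2}=\Delta\,(\det H)^{1/3}.\tag{3}$$

The figure of merit $\Phi$ does not change when the bias amplitude is rescaled. For $k_BT\ll E_d$, a thermal cloud has peak density $N(m\bar\omega^2/2\pi k_BT)^{3/2}$. At equal $N$, $T$, $E_d$ and $\bar B'$, both the peak density and the collision rate are thus proportional to $\Phi^{3/2}$.

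For the circular orbit of amplitude $B_0$, the potential is $4B_0/\pi$ on the circle and $B_0\sqrt{1-\kappa^2}$ at its minimum. With the known curvatures [6],

$$\Delta=\Big(\frac4\pi-\sqrt{1-\kappa^2}\Big)B_0,\qquad \det H=\frac{(1+\kappa^2)^2(1-\kappa^2)^{5/2}}{4B_0^3}.\tag{4}$$

At $\kappa=0$ this gives $\Phi=0.1721$.

## 3. Bound on the moving-coil TOP trap

Our main result concerns $h=\langle|\mathbf v-\mathbf u_0|^{-1}\rangle$. For $s=1$, this is the mean inverse field at the trap center.

**Theorem.** *Every orbit with $\Delta>0$ satisfies*

$$\Delta\,h\le\frac13+\frac{\kappa^2}{2}.\tag{5}$$

*Equality holds if and only if $\kappa=0$ and $\nu$ is uniform on a sphere.*

Differentiating (2) gives $\operatorname{tr}H=2h$, so $(\det H)^{1/3}\le 2h/3$. Consequently

$$\Phi\le\frac29+\frac{\kappa^2}{3},\tag{6}$$

with the same case of equality. The theorem also limits the depth itself. We have $1/h\le\langle|\mathbf v-\mathbf u_0|\rangle$, and for $\kappa=0$ the right side is the minimum of $U$. Without gravity, $\Delta$ is therefore at most one third of the time average of $|\mathbf B_b|$.

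For $\kappa=0$ and orbits confined to a sphere around the atoms, (5) follows from the classical fact that the uniform distribution maximizes the mean distance on a sphere [12]. The difficulty is to allow the distance of the zero to vary. We use a weighted average, spherical harmonics and a logarithmic radial variable. Related tools appear in the work of Mayboroda and Maz'ya on the biharmonic equation [13].

*Weighted average over the orbit.* Put the origin at $\mathbf u_0$ and rescale so that $h=1$. Since $U$ has Lipschitz constant at most 2, the orbit lies in $|\mathbf v|\ge\Delta/2$. Thus $U$ is smooth near the origin, and $\nabla U(0)=0$ reads $\langle\hat{\mathbf v}\rangle=\boldsymbol\kappa$. It follows that

$$W(\mathbf u):=U(\mathbf u)-U(0)=\langle k(\mathbf u,\mathbf v)\rangle,\qquad k=|\mathbf u-\mathbf v|-|\mathbf v|+\mathbf u\cdot\hat{\mathbf v}.\tag{7}$$

Draw $\mathbf u$ and $\mathbf v$ independently from $\nu$, and write $\langle\!\langle\cdot\rangle\!\rangle$ for the double average. Let $\gamma$ be the angle between them, and set

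$$p=\frac1{|\mathbf u|},\qquad q=\frac1{|\mathbf v|},\qquad M=\max(p,q),\qquad \tau=\frac{\min(p,q)}{M}.$$

Then $\langle q\rangle=1$. We denote the variance of $q$ by $\sigma^2$. On the orbit $W\ge\Delta$, so multiplying by $p^2$ and averaging gives

$$\Delta(1+\sigma^2)\le\langle\!\langle p^2k(\mathbf u,\mathbf v)\rangle\!\rangle=\sum_{l\ge0}\langle\!\langle K_lP_l(\cos\gamma)\rangle\!\rangle.\tag{8}$$

Here the $K_l$ are the Legendre coefficients of the symmetrized kernel

$$\tfrac12\Big[(p^2+q^2)|\mathbf u-\mathbf v|-\frac{p^2}{q}-\frac{q^2}{p}+(p+q)\cos\gamma\Big].$$

They follow from the standard expansion

$$|\mathbf u-\mathbf v|=\max(|\mathbf u|,|\mathbf v|)\sum_{l\ge0}\Big(\frac{\tau^{l+2}}{2l+3}-\frac{\tau^l}{2l-1}\Big)P_l(\cos\gamma),\tag{9}$$

in which $\max(|\mathbf u|,|\mathbf v|)=1/(M\tau)$. We obtain

$$\begin{aligned}
K_0&=\frac{p+q}{6}-\frac M6(1-\tau)^3,\\
K_1&=\frac{p+q}{10}+\frac M{10}(1-\tau)^2(\tau^2+2\tau-1),\\
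K_l&=-\frac M2(1+\tau^2)\,\tau^{l-1}\Big(\frac1{2l-1}-\frac{\tau^2}{2l+3}\Big)\qquad(l\ge2).
\end{aligned}\tag{10}$$

The last bracket equals $4/[(2l-1)(2l+3)]+(1-\tau^2)/(2l+3)$. Hence $\sum_l|K_l|$ is bounded by a constant times $M\le2/\Delta$, which justifies averaging term by term in (8).

*Terms with $l\ge2$.* Since $M=\sqrt{pq/\tau}$, we can write $K_l=-\sqrt{pq}\,f_l(\ln p-\ln q)$, with

$$2f_l(y)=\frac{e^{-(l-3/2)|y|}}{2l-1}+\Big(\frac1{2l-1}-\frac1{2l+3}\Big)e^{-(l+1/2)|y|}-\frac{e^{-(l+5/2)|y|}}{2l+3}.$$

Let $L_a=1/(a^2+\xi^2)$. The Fourier transform of $f_l$ is

$$\hat f_l(\xi)=\Big(\frac12-\frac1{2l-1}\Big)(L_{l-3/2}-L_{l+5/2})+\Big(\frac1{2l-1}+\frac1{2l+3}\Big)(L_{l+1/2}-L_{l+5/2}),$$

which is strictly positive for $l\ge2$. The addition theorem for spherical harmonics then gives

$$\langle\!\langle K_lP_l\rangle\!\rangle=-\frac2{2l+1}\sum_{m'=-l}^{l}\int\hat f_l(\xi)\,\big|\langle q^{1/2+i\xi}\,Y_{lm'}(\hat{\mathbf v})\rangle\big|^2\,d\xi\le0 .\tag{11}$$

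*Terms with $l=0,1$.* Introduce $Q(p,q)=(p-q)^2/(p+q)=M(1-\tau)^2/(1+\tau)$, and split $K_1$ as

$$K_1=\frac{p+q}{10}+\frac8{45}Q+M(1-\tau)^2\chi(\tau),\qquad \chi=\frac{\tau^2+2\tau-1}{10}-\frac{8}{45(1+\tau)}.$$

We have $\chi(0)=-5/18$, $\chi(1)=1/9$ and $\chi'\ge1/5$. Hence $|\chi|\le\frac19+\frac16(1-\tau)$ on $[0,1]$. The second part of this bound is absorbed by the negative term of $K_0$, so that

$$K_0+K_1\cos\gamma\le\frac{p+q}6+\frac{(p-q)^2}{9M}+\Big(\frac{p+q}{10}+\frac8{45}Q\Big)\cos\gamma.\tag{12}$$

The first term averages to $1/3$. We treat the other three in turn.

First, for any $0<a\le b\le c$,

$$\begin{aligned}&(b-a)^2\Big(1-\frac cb\Big)+(c-a)^2\Big(1-\frac bc\Big)+(c-b)^2\Big(1-\frac ac\Big)\\&\qquad=(c-b)\Big[\frac{(c-a)^2}c-\frac{(b-a)^2}b\Big]+\frac{(c-b)^2(c-a)}c\ge0,\end{aligned}$$

because $(y-a)^2/y$ increases for $y\ge a$. Apply this to three independent samples of $q$, put in increasing order, and average. Since $\langle q\rangle=1$, the result is

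$$\langle\!\langle(p-q)^2/M\rangle\!\rangle\le\langle\!\langle(p-q)^2\rangle\!\rangle=2\sigma^2.\tag{13}$$

Second, $\langle\hat{\mathbf v}\rangle=\boldsymbol\kappa$ and the Cauchy-Schwarz inequality give

$$\langle\!\langle(p+q)\cos\gamma\rangle\!\rangle=2\kappa^2+2\boldsymbol\kappa\cdot\langle(q-1)\hat{\mathbf v}\rangle\le2\kappa^2+2\kappa\sigma.\tag{14}$$

Third, let $\phi_q(\lambda)=e^{-\lambda/q}-e^{-\lambda}$. Direct integration shows that $Q(p,q)=2\int_0^\infty(\phi_p-\phi_q)^2d\lambda$. Expanding the square and using $Q(q,1)\le(q-1)^2$, we find

$$\langle\!\langle Q\cos\gamma\rangle\!\rangle=2\boldsymbol\kappa\cdot\langle Q(q,1)\hat{\mathbf v}\rangle-4\int_0^\infty|\langle\phi_q\hat{\mathbf v}\rangle|^2d\lambda\le2\kappa\sigma^2.\tag{15}$$

*End of the proof.* Inserting (11)–(15) into (8) yields

$$\Delta(1+\sigma^2)\le\frac13+\frac{\kappa^2}5+\frac{\kappa\sigma}5+\Big(\frac29+\frac{16\kappa}{45}\Big)\sigma^2.\tag{16}$$

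The quantity $(\frac13+\frac12\kappa^2)(1+\sigma^2)$ exceeds the right side of (16) by

$$\frac3{10}\Big(\kappa-\frac\sigma3\Big)^2+\Big[\frac12\Big(\kappa-\frac{16}{45}\Big)^2+\frac{97}{2025}-\frac1{30}\Big]\sigma^2 .$$

This is non-negative because $97/2025>1/30$, which proves (5).

Equality requires $\sigma=\kappa=0$, so the orbit lies on the unit sphere and $\langle\hat{\mathbf v}\rangle=0$. It also requires (11) to vanish, so $\langle Y_{lm'}\rangle=0$ for all $l\ge2$. Thus $\nu$ is uniform. Conversely, for the uniform distribution (9) gives $U=1+|\mathbf u|^2/3$ inside the sphere, so that $\Delta=1/3$, $h=1$ and $H=\frac23\mathbb 1$. ∎

## 4. Orbits that approach the bound

In this section $s=1$, and fields are in units of the bias amplitude $B_0$.

*Spherical orbit.* Gravity can be compensated by letting the zero dwell longer above the atoms. For $\kappa\le4/15$, give the unit sphere the relative weight $1+\frac{15}4\kappa v_z$. Only $l=0$ and $l=1$ contribute to (9), and for $|\mathbf u|\le1$

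$$U=1+\frac{|\mathbf u|^2}3+\frac\kappa4\,(|\mathbf u|^2-1)\,u_z .\tag{17}$$

This equals $4/3$ everywhere on the orbit. The minimum lies on the axis, at the height $z_0\ge0$ that solves $2z_0/3=\kappa(1-3z_0^2)/4$. There $U\le1$, and $H$ has the eigenvalues $\frac23+\frac12\kappa z_0$ (twice) and $\frac23+\frac32\kappa z_0$. Hence $\Delta\ge1/3$ and $\Phi\ge2/9$. The optimum in the presence of gravity is therefore located to within $\kappa^2/3$.

Periodic waveforms come arbitrarily close to these values. Divide the sphere into small cells, and let a smooth closed curve on the sphere spend in each cell a time close to its weight. As the division is refined, $U$ converges uniformly on the unit ball, and its derivatives converge locally uniformly in the interior. Both $\Delta$ and $H$ then converge. Such curves become long, so we next give a short one.

*Three-circle orbit.* Starting on the positive $x$-axis, the zero moves as follows:

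1. one full turn in the $xy$-plane;
2. a quarter turn up to the $z$-axis;
3. one full turn in the $yz$-plane;
4. the remaining three quarters of the circle in the $xz$-plane.

Its angular speed is $\Omega/(1+\epsilon v_z)$, with $\epsilon=9\pi\kappa/8$. Each circle thus carries weight $1/3$, distributed as $1+\epsilon v_z$. We show that, for $\kappa\le0.1$,

$$\Delta\ge\frac13\Big(\frac8\pi+\sqrt2\Big)-1-0.047\kappa\ge0.3202-0.047\kappa,\qquad H\ge\frac23\mathbb 1 .\tag{18}$$

Let $\mathbf u$ be a unit vector whose projection on the plane of one circle has length $\varrho$. The uniform average of $|\mathbf u-\mathbf v|$ over that circle is $C(\varrho)$. For a vertical circle, the uniform average of $v_z|\mathbf u-\mathbf v|$ is $-u_zj(\varrho)$. These functions are

$$C=\int_0^{2\pi}\!\sqrt{2-2\varrho\cos\psi}\,\frac{d\psi}{2\pi},\qquad j=-\frac1\varrho\int_0^{2\pi}\!\cos\psi\sqrt{2-2\varrho\cos\psi}\,\frac{d\psi}{2\pi}.$$

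All non-constant Taylor coefficients of $\sqrt{1-w}$ are negative. Therefore $C$ is a concave function of $\varrho^2$, and $j=\sqrt2\,(\frac14+\frac3{128}\varrho^2+\dots)$ has non-negative coefficients. We also have $C(0)=\sqrt2$, $C(1)=4/\pi$ and $j(1)=4/(3\pi)$.

At a point of the orbit, the three projections have lengths $1$, $\varrho$ and $\sqrt{1-\varrho^2}$. By concavity, the part of $U$ that is independent of $\kappa$ is at least $[2C(1)+C(0)]/3$. The remaining part vanishes on the horizontal circle. On the vertical circles it is

$$\kappa u_z-\frac\epsilon3u_z\big[j(1)+j(|u_z|)\big]=\frac\kappa2u_z\Big[1-\frac{j(|u_z|)}{j(1)}\Big].$$

The first two terms of $j$ bound its modulus by $\frac\kappa2\max_{0\le\varrho\le1}\varrho\,(0.16696-0.07809\varrho^2)\le0.047\kappa$. Since $\min U\le U(0)=1$, the bound on $\Delta$ follows.

By symmetry, the minimum lies on the vertical axis, where $H=\operatorname{diag}(H_\perp,H_\perp,H_z)$. The moments $m_l=\langle P_l(v_z)\rangle$ satisfy $|m_l|\le1$, with $m_0=1$, $m_1=\epsilon/3$, $m_2=0$ and $m_3=\epsilon/8$. Writing $z$ for $u_z$, equation (9) gives on the axis

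$$U=1+\Big(\kappa-\frac\epsilon3\Big)z+\frac{z^2}3+\frac{\epsilon z^3}{24}+\sum_{n\ge4}\frac{m_{n-2}-m_n}{2n-1}z^n .$$

Consider $0\le z\le\epsilon/8<0.045$. The second derivative of the last sum has modulus at most $\frac{12}7z^2+\sum_{n\ge5}nz^{n-2}\le2z^2$. Thus $|H_z-\frac23-\frac14\epsilon z|\le2z^2$, which implies $H_z\ge2/3$. The trace of the Hessian is $2\langle|\mathbf u-\mathbf v|^{-1}\rangle=2\sum_lm_lz^l$, so also

$$H_\perp=\sum_lm_lz^l-\frac{H_z}2\ge\frac23+\frac{5\epsilon z}{24}-\frac{z^2}{1-z}\ge\frac23 .$$

The slope of $U$ is $\kappa-\epsilon/3\le0$ at $z=0$, and at least $\kappa-\epsilon/3+\epsilon/12\ge0$ at $z=\epsilon/8$. The minimum therefore lies in the interval considered, and (18) is proved.

*Comparison with the zTOP trap.* The theorem shows that any zTOP orbit is strictly worse than the sphere at $\kappa=0$. For the sinusoidal modulation realized in [6], we can show that it is also worse than the three-circle orbit, at every modulation amplitude.

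Let $\kappa=0$ and $\mathbf v=(\cos\Omega t,\sin\Omega t,b\cos(n\Omega t+\varphi))$, with integer $n\ge2$. Put $R=\sqrt{1+b^2}$. By symmetry the minimum is at the origin. Gauss's formula for the arithmetic-geometric mean gives $h=1/\mathrm{AGM}(1,R)\le R^{-1/2}$. At a point of the orbit with $u_z=0$,

$$W=\Big\langle\frac{d^2-1}{\sqrt{d^2+v_z^2}+\sqrt{1+v_z^2}}\Big\rangle,\qquad d^2=2-2\cos\psi,$$

where the relative azimuth $\psi$ is uniformly distributed.

Let $A=\sqrt3/\pi-1/3<0.218$. Where $d>1$, the fraction is at most $d-1$, and this region contributes at most $2A$. Where $d<1$, we may replace $v_z^2$ by $b^2$. In that region the weight $1-d^2$ has total mass $A$, and the weighted mean of $d^2$ is $(5\sqrt3/2-4\pi/3)/(\pi A)<0.21$. Jensen's inequality bounds its contribution by $-A/w$, with $w=R+\sqrt{R^2-0.79}>1$. Since $R=(w+0.79/w)/2$,

$$(\Delta h)^2\le A^2\,\frac{2(2w-1)^2}{w(w^2+0.79)}<1.89A^2<0.3^2 .\tag{19}$$

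The middle step holds because the cubic $1.89\,w(w^2+0.79)-2(2w-1)^2$ takes its minimum over $w\ge1$ near $w=1.97$, where it exceeds $0.1$. Hence $\Phi<0.2$ for all these zTOP traps.

## 5. Condensate production and the funnel for optical trapping

The McTOP of [3] holds ⁸⁷Rb atoms in the state $|1,-1\rangle$ at $B'_z=350$ G/cm, so that $\kappa=0.087$. Table 1 collects our results with and without gravity.

**Table 1.** Figure of merit $\Phi$, and gain $(\Phi/\Phi_{\rm circle})^{3/2}$ in peak density and collision rate. The gain refers to equal $N$, $T$, depth and gradient, with $k_BT\ll E_d$.

| Orbit | $\Phi$ ($\kappa=0$) | Gain | $\Phi$ ($\kappa=0.087$) | Gain |
|---|---|---|---|---|
| Circle [3, 4] | 0.1721 | 1 | 0.1743 | 1 |
| Sinusoidal zTOP [6] | < 0.2 | < 1.26 | – | – |
| Three circles | 0.2135 | 1.38 | ≥ 0.2107 | ≥ 1.32 |
| Sphere | 2/9 | 1.47 | ≥ 2/9 | ≥ 1.43 |
| Any orbit | ≤ 2/9 | ≤ 1.47 | ≤ 0.2248 | ≤ 1.47 |

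The optimality of the sphere does not rely on the harmonic approximation. Average the kernel in (7) over the directions of $\mathbf u$ at fixed $r=|\mathbf u|$, and write $r'=|\mathbf v|$. By (9), the result is

$$\frac{r^2}{3r'}-\frac{(r-r')_+^3}{3rr'},$$

where $(y)_+=\max(y,0)$. The angular average of $W$ is therefore at most $hr^2/3$.

The semiclassical number of states below the energy $E$ is $\Gamma(E)\propto\int(E-\mu W)_+^{3/2}d^3u$. Its integrand is convex and non-increasing in $W$. Jensen's inequality on each sphere of radius $r$, combined with (5), gives

$$\Gamma(E)\ge\frac16\Big(\frac E{\hbar\omega_*}\Big)^3,\qquad m\omega_*^2E_d=\Big(\frac29+\frac{\kappa^2}3\Big)(\mu\bar B')^2 .\tag{20}$$

For $\kappa=0$ the spherical orbit gives equality at all $E\le E_d$, because its potential is exactly harmonic up to the orbit.

Now take an ideal gas whose occupation $f(E)$ is non-increasing and vanishes above $E_d$. Its peak density depends only on $f$, while its atom number is $N=\int\Gamma\,d(-f)$. Without gravity, among all orbits of the same depth, the sphere thus has the highest peak density per atom at every temperature and every evaporation threshold up to $E_d$. It also needs the fewest atoms to reach condensation at a given temperature.

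For the 18 G bias field of [3], equation (4) gives a depth of $k_B\times167\ \mu$K. The model then predicts radial and axial frequencies of 26.4 Hz and 74.0 Hz, about 5% above the measured values. By (18), the three-circle orbit reaches the same depth with at most 15.8 G, and its frequencies exceed 32 Hz and 64 Hz. Each coil pair has to supply a mean-square field of only $B_0^2/3$, compared with $B_0^2/2$ for the circle. If the dissipation per pair is kept fixed instead, and the third pair is equally efficient, the depth grows by at least 39%.

The technical requirements appear modest. An axial coil pair must be added, as in [6], and the resonant drive must be replaced by a broadband one. With the values of [3] (190 $\mu$H, 7.5 G/A, $\Omega=2\pi\times10$ kHz), we estimate an inductive voltage below 40 V. The orbit repeats at 3.3 kHz, about fifty times the highest trap frequency.

The properties that make the McTOP a useful funnel are preserved. In (1) with $s=1$, a displacement of the movable coils or a static stray field only translates the potential. The field at the trap bottom, the depth and the frequencies are unchanged for every orbit. Since the added coils are stationary, the quadrupole pair can still be withdrawn after the optical trap has been loaded. Micromotion [14] is not removed, so lattice experiments should still follow that transfer.

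## 6. Conclusion

We have derived a bound on the product of depth and stiffness for every TOP trap formed from one quadrupole and homogeneous bias fields. Without gravity the bound is sharp, and only a uniformly covered sphere attains it. For the parameters of the moving-coil transporter of [3], it determines the optimal product to about 1%. A three-circle orbit raises the calculated collision rate of a cold cloud at equal depth by at least 32%, and the spherical orbit by at least 43%. No waveform can gain more than 47%.

These statements hold within the adiabatic, time-averaged model, in which the spin-flip region around the zero has negligible size. The resulting gain in condensate number or cycle time depends on the loss rates of a given apparatus and remains to be measured.
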